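\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tub}{\mathrm{Tub}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A Hamiltonian proof of desingularization]{A Hamiltonian proof of the desingularization of singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alexandrino showed that finitely many blow-ups turn a singular Riemannian foliation of a compact manifold into a regular Riemannian foliation. We give a short proof in which the metric on the blow-up is defined by one formula: a multiple of the squared angular momentum about the minimal stratum is subtracted from the geodesic Hamiltonian. The new metric is adapted to the foliation because the Hamiltonians that preserve the conormal set of the leaves form an algebra. The blow-down map does not increase distances, and this leads to a short proof of the Gromov--Hausdorff approximation of the leaf space by orbifolds.
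\end{abstract}

\maketitle

\section{Introduction}

This section fixes the terminology, states the results to be proved (Theorems \ref{thm-main} and \ref{thm-eps} and Corollary \ref{cor-GH}), and compares our proof with the earlier one. The basic notion is due to Molino \cite{Molino}.

\begin{dfn}
A \emph{singular foliation} $\F$ of a manifold $M$ is a partition into connected immersed submanifolds, the \emph{leaves}, such that each vector tangent to a leaf is a value of a smooth vector field everywhere tangent to the leaves. A Riemannian metric is \emph{adapted} to $\F$ if a geodesic orthogonal to one leaf is orthogonal to all the leaves it meets. Such geodesics are called \emph{horizontal}. A singular foliation with an adapted metric is a \emph{singular Riemannian foliation} (s.r.f.).
\end{dfn}

The orbits of a connected group of isometries form an s.r.f., and so do the leaf closures of a Riemannian foliation of a compact manifold.

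Let $\F$ be an s.r.f.\ on a compact connected manifold $(M,g)$, and let $L_q$ denote the leaf through $q$. If all leaves have the same dimension, $\F$ is a \emph{regular} Riemannian foliation and there is nothing to desingularize, so we exclude this case. The \emph{minimal stratum} $\Sigma$ is the union of the leaves of least dimension $k_0$. It is a closed embedded submanifold, whose components may have different dimensions \cite[Proposition 6.3]{Molino}. This fact is needed to state the next theorem, and it is the only result on s.r.f.\ quoted in its proof. We fix any $r>0$ such that the normal exponential map identifies the vectors of length less than $r$ in $\nu\Sigma$ diffeomorphically with the tube $\tub_r(\Sigma)$.

\begin{thm}[{Alexandrino \cite[Theorem 1.2]{Alex}}]\label{thm-main}
Let $\hat\pi:\hat M\to M$ be the projective blow-up of $M$ along $\Sigma$, and put $\hat\Sigma=\hat\pi^{-1}(\Sigma)$. The compact manifold $\hat M$ carries a metric $\hat g$ and an s.r.f.\ $\hat\F$, with all leaves of dimension greater than $k_0$, such that:
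\begin{enumerate}
\item[(a)] Every leaf of $\hat\F$ is mapped by $\hat\pi$ into a leaf of $\F$.
\item[(b)] The map $\hat\pi$ restricts to a foliated diffeomorphism $\hat M-\hat\Sigma\to M-\Sigma$ and to a Riemannian isometry $\hat M-\tub_r(\hat\Sigma)\to M-\tub_r(\Sigma)$.
\item[(c)] A unit speed geodesic issuing orthogonally from $\hat\Sigma$ is mapped to a unit speed geodesic issuing orthogonally from $\Sigma$, up to the time, if any, at which it re-enters the tube after leaving it.
\item[(d)] The map $\hat\pi:(\hat\Sigma,\hat g)\to(\Sigma,g)$ is a Riemannian submersion, $\hat\F|_{\hat\Sigma}$ is an s.r.f.\ on $(\hat\Sigma,\hat g)$, and horizontal geodesics of $\F|_\Sigma$ lift through this submersion to horizontal geodesics of $\hat\F|_{\hat\Sigma}$.
\end{enumerate}
Finitely many such blow-ups produce a compact Riemannian manifold $\tilde M$ with a regular Riemannian foliation $\tilde\F$, and a desingularization map $\rho:\tilde M\to M$ sending leaves into leaves.
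\end{thm}

The range of the parameter in (c) is left implicit in \cite{Alex}, where the proof treats geodesics inside the tube. Remark \ref{rem-c} shows that in general no metric satisfies (c) for all time.

The theorem goes back to Molino \cite{MolinoBlowup} in the case of the leaf closures of a regular Riemannian foliation. The proof in \cite{Alex} builds two auxiliary metrics near $\Sigma$, using transnormal functions and a partition of unity. It then rescales the second one in some directions and glues the result to $g$. Adaptedness is verified stratum by stratum, and the equifocality theorem of \cite{AT} enters at several points. The accounts in \cite{ABT,AR} follow this plan. Caramello and Ribeiro dos Santos \cite{CR} give another construction of the foliation $\hat\F$. They identify it with the polar model used below by means of results from \cite{Alex} and \cite{LT}.

We use none of these tools. Let $H$ be the squared norm on $T^*M$, let $y$ be the normal coordinate in the tube, and let $\eta$ be its momentum. Our metric has the Hamiltonian
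\begin{equation}\label{eq-formula}
\hat H=H-\Big(\frac1{|y|^2}-\frac1{f(|y|^2)}\Big)\big(|y|^2|\eta|^2-\langle y,\eta\rangle^2\big),
\end{equation}
where $f$ is a positive function that equals the identity away from $0$. For concentric circles in the plane, this replaces $dt^2+t^2d\theta^2$ by $dt^2+f(t^2)\,d\theta^2$. A metric is adapted exactly when its Hamiltonian flow preserves the set of covectors that annihilate the leaves. We show that $|y|^2$, $\langle y,\eta\rangle$ and $|\eta|^2$ share this property with $H$, and hence so does $\hat H$. A half turn and a quarter turn of the harmonic oscillator $\frac12(|y|^2+|\eta|^2)$ take the place of equifocality.

\begin{rem}
Several ingredients have precedents. Nahari and Strobl \cite{NS} study s.r.f.\ through Hamiltonians that normalize an ideal of functions on $T^*M$. They work with finitely generated modules of vector fields, under a hypothesis stronger than adaptedness. We work with the zero set of the ideal and use the invariance criterion of Bony \cite{Bony} and Brezis \cite{Brezis}. The rescaling in Proposition \ref{prop-three} is the one by which Molino obtains a flat metric on a slice \cite[Chapter 6]{Molino}. The operator analogue of our three functions, the triple formed by $|y|^2$, the Euler field and the Laplacian, appears in \cite{MR}. Formula \eqref{eq-formula} resembles a Cheeger deformation \cite{Cheeger} with the sign reversed. The conclusions of Proposition \ref{prop-tube} are known \cite{Molino,LT,Alex}, and we reprove them.
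\end{rem}

The same formula gives the metric statements of \cite[Theorem 1.5 and Corollary 1.6]{Alex}.

\begin{thm}\label{thm-eps}
Suppose that $\F$ has compact leaves, and let $\epsilon>0$. Then $\tilde\F$ has compact leaves, $\rho$ maps leaves onto leaves, and the metric of $\tilde M$ can be chosen so that
\[
0\le \tilde d(\tilde L,\tilde L')-d\big(\rho(\tilde L),\rho(\tilde L')\big)<\epsilon
\]
for all leaves $\tilde L,\tilde L'$ of $\tilde\F$.
\end{thm}

\begin{cor}\label{cor-GH}
If $\F$ has compact leaves, then $M/\F$ is a Gromov--Hausdorff limit of the Riemannian orbifolds $\tilde M/\tilde\F$ obtained by letting $\epsilon\to0$.
\end{cor}

Section \ref{sec-prop} develops the Hamiltonian description of an s.r.f.\ near $\Sigma$. Theorem \ref{thm-main} is proved in Section \ref{sec-main}, and Theorem \ref{thm-eps} and its corollary in Section \ref{sec-eps}. The appendix contains the short proof of the invariance criterion.

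\section{Hamiltonian properties of an s.r.f.}\label{sec-prop}

Let $Z$ be a closed subset of a manifold $P$, and let $z\in Z$. Define $T_zZ\subset T_zP$ as the intersection of the kernels of $d\varphi_z$, over all smooth functions $\varphi$ near $z$ such that $\varphi|_Z$ has a local minimum at $z$. However singular $Z$ may be, $T_zZ$ is a \emph{linear subspace}.

\begin{lemma}[\cite{Bony,Brezis}]\label{lem-bony}
Let $V$ be a smooth vector field on $P$. Then $V(z)\in T_zZ$ for all $z\in Z$ if and only if every integral curve of $V$ that meets $Z$ is contained in $Z$.
\end{lemma}

The \emph{conormal set} of a singular foliation $\F$ of $M$ is
\[
N=\{\alpha\in T^*_qM:\ q\in M,\ \alpha(T_qL_q)=0\}.
\]
It is closed, being the common zero set of the functions $\alpha\mapsto\alpha(X)$ with $X$ a vector field tangent to the leaves. The leaves are the orbits of these vector fields. Hence a diffeomorphism whose cotangent lift matches the conormal sets of two singular foliations maps leaves onto leaves.

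\begin{dfn}
A smooth function $F$ on an open subset of $T^*M$ is \emph{admissible} if its Hamiltonian vector field $V_F$ satisfies $V_F(z)\in T_zN$ at each point $z\in N$ of its domain. By Lemma \ref{lem-bony}, this means that the local flow of $V_F$ preserves $N$.
\end{dfn}

The \emph{Hamiltonian} of a metric is the function $\alpha\mapsto|\alpha|^2$ on $T^*M$. Its flow is the geodesic flow at double speed, so \emph{a metric is adapted if and only if its Hamiltonian is admissible}.

\begin{lemma}\label{lem-algebra}
The following functions are admissible:
\begin{enumerate}
\item[(a)] smooth functions $\varphi(F_1,\dots,F_k)$ of admissible functions $F_j$;
\item[(b)] smooth functions that are $C^1_{\mathrm{loc}}$ limits of admissible functions;
\item[(c)] $F\circ\Phi_s$ and $\{F,G\}$, where $F$ and $G$ are admissible and $\Phi_s$ is the local flow of $V_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
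Items (a) and (b) hold because $T_zN$ is a linear subspace and the Hamiltonian field of $\varphi(F_1,\dots,F_k)$ is $\sum_j(\partial_j\varphi)V_{F_j}$. The map $\Phi_s$ is symplectic and preserves $N$, so $F\circ\Phi_s$ is admissible. Up to sign, $\{F,G\}$ is the limit of $(F\circ\Phi_s-F)/s$ as $s\to0$.
\end{proof}

\begin{lemma}\label{lem-product}
Let $\G$ be a singular foliation of a manifold $S$ and let $I\subset\mathbb R$ be open. Foliate $I\times S$ by the sets $\{t\}\times L$ with $L\in\G$. A metric $dt^2+g_t$ is adapted to this foliation if and only if each $g_t$ is adapted to $\G$.
\end{lemma}

\begin{proof}
The conormal set is $T^*I\times N_\G$, and
\[
T_{(w,z)}(T^*I\times N_\G)=T_w(T^*I)\times T_zN_\G .
\]
Indeed, test functions independent of $w$ give one inclusion. For the other, if $\varphi$ has a local minimum on $T^*I\times N_\G$ at $(w,z)$, then $\varphi(\cdot,z)$ is critical at $w$ and $\varphi(w,\cdot)$ has a local minimum on $N_\G$ at $z$.

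The Hamiltonian of the metric is $\tau^2+H_t$, where $\tau$ is the momentum of $t$ and $H_t$ is the Hamiltonian of $g_t$. The component of its Hamiltonian field along $T^*S$ is $V_{H_t}$, and the lemma follows.
\end{proof}

We return to the s.r.f.\ of Theorem \ref{thm-main} and denote the Hamiltonian of $g$ by $H$. Identify $U=\tub_r(\Sigma)$ with a disc bundle in $\nu\Sigma$, with projection $p:U\to\Sigma$. Local coordinates $x_a$ on $\Sigma$ and a local orthonormal frame of $\nu\Sigma$ give Fermi coordinates $(x_a,y_i)$ on $U$, with momenta $(\xi_a,\eta_i)$. The functions $|y|^2$, $\langle y,\eta\rangle$ and $|\eta|^2$ do not depend on these choices, so they are defined on all of $T^*U$. The Gauss lemma reads
\begin{equation}\label{eq-gauss}
\grad|y|^2=2\sum_i y_i\,\partial_{y_i}.
\end{equation}

\begin{lemma}\label{lem-Q}
The function $Q=H-|\eta|^2$ is a quadratic form in the quantities $\xi_a$ and $y_k\eta_i$, with coefficients smooth in $(x,y)$. At $y=0$ it equals $|\xi|^2$, the Hamiltonian of $g|_\Sigma$.
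\end{lemma}

\begin{proof}
At $y=0$ we have $g^{ai}=0$ and $g^{ij}=\delta^{ij}$, and $(g^{ab})$ is the inverse of $g|_\Sigma$. By \eqref{eq-gauss}, $\sum_jg^{ij}y_j=y_i$. Differentiating twice shows that $\partial_{y_k}g^{ij}|_{y=0}$ is skew in $j,k$. It is also symmetric in $i,j$, so it vanishes. Thus $g^{ai}$ vanishes to first order and $g^{ij}-\delta^{ij}$ to second order at $y=0$, and Taylor's formula gives the claim.
\end{proof}

\begin{prop}\label{prop-three}
The functions $|y|^2$, $\langle y,\eta\rangle$ and $|\eta|^2$ are admissible on $T^*U$.
\end{prop}

\begin{proof}
The geodesic $s\mapsto(x,sy)$ starts orthogonally to $L_x\subset\Sigma$, so it is horizontal. By \eqref{eq-gauss}, the form $d|y|^2$ therefore takes values in $N$. The Hamiltonian flow of $|y|^2$ translates covectors by multiples of this form, so $|y|^2$ is admissible.

By \eqref{eq-gauss} again, $\{H,|y|^2\}=\pm4\langle y,\eta\rangle$, so $\langle y,\eta\rangle$ is admissible. Its flow at time $\log\lambda$, for $0<\lambda\le1$, is
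\begin{equation}\label{eq-scaling}
\Psi_\lambda(x,y,\xi,\eta)=(x,\lambda y,\xi,\eta/\lambda).
\end{equation}
This map fixes $\xi_a$ and $y_k\eta_i$. By Lemma \ref{lem-Q}, the admissible functions
\[
\lambda^2H\circ\Psi_\lambda=|\eta|^2+\lambda^2\,Q\circ\Psi_\lambda
\]
converge to $|\eta|^2$ in $C^1_{\mathrm{loc}}$ as $\lambda\to0$.
\end{proof}

\begin{prop}\label{prop-tube}
\leavevmode
\begin{enumerate}
\item[(a)] The level sets of $|y|$ in $U$ are unions of leaves.
\item[(b)] For $0<|\lambda|\le1$, the map $(x,y)\mapsto(x,\lambda y)$ sends leaves onto leaves.
\item[(c)] For $q\in U$ we have $dp(T_qL_q)=T_{p(q)}L_{p(q)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $d|y|^2$ takes values in $N$, each of the compact level sets of $|y|$ meets each leaf in an open and closed subset. This proves (a).

The cotangent lift of the map in (b) is given by \eqref{eq-scaling}, and it preserves $N$ when $\lambda>0$. To treat $\lambda=-1$, consider the admissible function $\frac12(|y|^2+|\eta|^2)$. Its flow
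\[
(x,y,\xi,\eta)\longmapsto(x,\ y\cos s+\eta\sin s,\ \xi,\ \eta\cos s-y\sin s)
\]
stays in $T^*U$ for all $s$ when $|y|^2+|\eta|^2<r^2$. At $s=\pi$ we obtain
\[
(x,y,\xi,\eta)\in N\iff(x,-y,\xi,-\eta)\in N .
\]
The fibres of $N$ are vector spaces, so this holds without any restriction on $\eta$. Hence $\Psi_{-1}$ preserves $N$, and (b) follows.

Taking $\eta=0$ and $s=\pi/2$, we obtain
\[
(x,y,\xi,0)\in N\iff(x,0,\xi,-y)\in N .
\]
With $q=(x,y)$, the left side says that $\xi$ annihilates $dp(T_qL_q)$. Since $L_x\subset\Sigma$, the right side says that $\xi$ annihilates $T_xL_x$. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

We first describe the foliation. Let $S$ be the unit sphere bundle of $\nu\Sigma$, whose projection we also call $p$. The blow-up $\hat M$ is obtained by gluing $M-\Sigma$ to
\[
\hat U=\big((-r,r)\times S\big)\big/\,(t,u)\sim(-t,-u)
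\]
along the map $\hat\pi[t,u]=tu$, $t\ne0$. Thus $\hat\Sigma=\{t=0\}=S/\pm$, and $\hat\pi|_{\hat\Sigma}$ is induced by $p$.

For $0<|t|<r$, the map $u\mapsto tu$ identifies $S$ with a level set of $|y|$. By Proposition \ref{prop-tube}(a), $\F$ pulls back to a singular foliation $\G$ of $S$. By Proposition \ref{prop-tube}(b), $\G$ is independent of $t$ and invariant under $u\mapsto-u$. The foliation of $(-r,r)\times S$ by the sets $\{t\}\times L$, $L\in\G$, therefore descends through the double covering to $\hat U$. It agrees with $\F$ off $\hat\Sigma$, so the two define a singular foliation $\hat\F$ of $\hat M$. Each leaf of $\hat\F$ is a copy of a leaf of $\F$ outside $\Sigma$, or the quotient of such a leaf by a free involution. In particular, its dimension exceeds $k_0$.

We now construct the metric. Write covectors on $(-r,r)\times S$ as
\[
\tau\,dt+\langle\xi,dx\rangle+\langle\omega,du\rangle,\qquad \omega\perp u .
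\]
Here $|\omega|$ is the norm of the restriction to the round fibre of $S$. From $y=tu$ we get $\eta=\tau u+\omega/t$, and so
\begin{equation}\label{eq-polar}
|\eta|^2=\tau^2+\frac{|\omega|^2}{t^2},\qquad
|y|^2|\eta|^2-\langle y,\eta\rangle^2=|\omega|^2,\qquad
y_k\eta_i=u_k(t\tau u_i+\omega_i).
\end{equation}
By the last identity and Lemma \ref{lem-Q}, $Q$ extends smoothly across $t=0$. By \eqref{eq-gauss}, $g$ has the form $dt^2+g_t$ for $t\neq0$, so $Q$ does not involve $\tau$. Hence
\begin{equation}\label{eq-H}
H=\tau^2+\frac{|\omega|^2}{t^2}+Q_t(\xi,\omega),\qquad Q_0(\xi,0)=|\xi|^2,
\end{equation}
where $Q_t$, $|t|<r$, is a smooth family of quadratic forms on $T^*S$.

For every sufficiently small $\delta\in(0,r)$,
\begin{equation}\label{eq-positive}
\delta^{-2}|\omega|^2+Q_t\quad\text{is positive definite on $T^*S$ for }|t|\le\delta .
\end{equation}
Otherwise there would be $\delta_n\to0$, $t_n\to0$ and unit covectors, for a fixed metric on the compact manifold $S$, on which $\delta_n^{-2}|\omega|^2+Q_{t_n}\le0$. A subsequence would converge to a nonzero covector with $\omega=0$ and $Q_0\le0$, contrary to \eqref{eq-H}.

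Fix such a $\delta$. Choose a smooth nondecreasing function $f:[0,\infty)\to(0,\infty)$ with $f(s)\ge s$ for all $s$ and $f(s)=s$ for $s\ge\delta^2$. Define $\hat H$ by \eqref{eq-formula} over $U-\Sigma$, and put $\hat H=H$ outside $U$.

\begin{prop}\label{prop-metric}
The function $\hat H$ extends to the Hamiltonian of a smooth metric $\hat g$ on $\hat M$, and $\hat g$ is adapted to $\hat\F$. Moreover $\hat g\ge\hat\pi^*g$, with equality at distance at least $\delta$ from $\Sigma$.
\end{prop}

\begin{proof}
By \eqref{eq-polar} and \eqref{eq-H},
\begin{equation}\label{eq-Hhat}
\hat H=\tau^2+\hat H_t,\qquad \hat H_t=\frac{|\omega|^2}{f(t^2)}+Q_t .
\end{equation}
This expression is smooth across $t=0$. It equals $H$ for $|t|\ge\delta$. For $|t|\le\delta$ we have $f(t^2)\le\delta^2$, so it is positive definite by \eqref{eq-positive}. It thus defines a metric $dt^2+\hat g_t$ on $(-r,r)\times S$. This metric is invariant under $(t,u)\mapsto(-t,-u)$, since for $t\ne0$ it is pulled back from $U-\Sigma$. We obtain a metric $\hat g$ on $\hat M$. As $f(s)\ge s$, we have $\hat H\le H$ off $\hat\Sigma$. Hence $\hat g\ge\hat\pi^*g$ there, and everywhere by continuity.

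Over $U-\Sigma$, formula \eqref{eq-formula} expresses $\hat H$ as a smooth function of $H$, $|y|^2$, $\langle y,\eta\rangle$ and $|\eta|^2$. By Proposition \ref{prop-three} and Lemma \ref{lem-algebra}(a), $\hat g$ is adapted off $\hat\Sigma$. By Lemma \ref{lem-product}, $\hat H_t$ is then admissible for $\G$ whenever $t\ne0$. By Lemma \ref{lem-algebra}(b), so is $\hat H_0$. Lemma \ref{lem-product} now shows that $dt^2+\hat g_t$ is adapted on all of $(-r,r)\times S$. Admissibility is a local condition, so $\hat g$ is adapted to $\hat\F$.
\end{proof}

It remains to check the four items of the theorem.

(a) Only the leaves in $\hat\Sigma$ need attention. By Proposition \ref{prop-tube}(c), $p$ maps each leaf of $\G$ submersively into a leaf of the regular foliation $\F|_\Sigma$.

(b) Since $\hat g=dt^2+\hat g_t$ on $\hat U$, the distance to $\hat\Sigma$ is $|t|$ there, and $\hat U=\tub_r(\hat\Sigma)$. Both assertions now hold by construction.

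(c) For the same reason, the unit speed geodesics orthogonal to $\hat\Sigma$ start as the curves $t\mapsto[t,u]$. These project to the geodesics $t\mapsto\exp(tu)$. Once $t\geq\delta$, and until the curve returns to the tube, the two metrics coincide along it.

(d) We saw above that $\hat H_0$ is admissible for $\G$, so $\hat\F|_{\hat\Sigma}$ is an s.r.f.\ for the induced metric $\hat g_0$. The covector $p^*\xi$ has $\omega=0$, so $\hat H_0(p^*\xi)=|\xi|^2$ by \eqref{eq-H} and \eqref{eq-Hhat}. This says that $p:(S,\hat g_0)\to(\Sigma,g)$ is a Riemannian submersion, and hence so is $\hat\pi|_{\hat\Sigma}$. The horizontal lift of a geodesic with velocity dual to $\xi$ is a geodesic with velocity dual to $p^*\xi$. If $\xi$ annihilates the leaves of $\F|_\Sigma$, then $p^*\xi$ annihilates those of $\G$, by Proposition \ref{prop-tube}(c).

Finally, $(\hat M,\hat g,\hat\F)$ is again an s.r.f.\ on a compact connected manifold, and the least dimension of a leaf has increased. After at most $\dim M$ steps all leaves have the same dimension. The composition $\rho$ of the blow-down maps sends leaves into leaves by (a). \qed

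\begin{rem}\label{rem-c}
The restriction on the time in (c) cannot be dropped, whatever metric is put on $\hat M$. Let the $2$-torus act on the product $S^2\times S^2$ of unit spheres by rotating the factors, so that $\Sigma$ consists of four points. Let $c$ be a unit speed great circle starting at a pole, and put $v=c'(\pi)$. For $a,b>0$ with $a^2+b^2=1$, the curve $\gamma(s)=(c(as),c(bs))$ is a unit speed geodesic issuing from $\Sigma$. If (c) held for all time, $\gamma$ would be the projection of a unit speed curve, namely a geodesic normal to $\hat\Sigma$ at $[\gamma'(0)]$. Let $a,b\to1/\sqrt2$ with $a\ne b$. Then $\pi/a-\pi/b\to0$, while the preimages of $\gamma(\pi/a)$ and $\gamma(\pi/b)$ converge to the distinct points $[(0,v)]$ and $[(v,0)]$ of $\hat\Sigma$. This is a contradiction.
\end{rem}

\section{Proof of Theorem \ref{thm-eps}}\label{sec-eps}

We compare distances between points rather than between leaves. For the metrics of \cite{Alex}, a comparison of this kind is made in \cite{CR}.

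\begin{prop}\label{prop-dist}
Given $\epsilon>0$, if $\delta$ is small enough, then all $a,b\in\hat M$ satisfy
\[
d(\hat\pi(a),\hat\pi(b))\le\hat d(a,b)\le d(\hat\pi(a),\hat\pi(b))+\epsilon .
\]
\end{prop}

\begin{proof}
The first inequality follows from $\hat g\ge\hat\pi^*g$.

For the second, note that $\Sigma$ has codimension at least two. Near a component of codimension one, $p$ would be a local diffeomorphism on the level sets of $|y|$. Proposition \ref{prop-tube}(c) would then give leaves of dimension $k_0$ outside $\Sigma$.

We may assume that $\sigma=\epsilon/5<r$. Put $K=M-\tub_\sigma(\Sigma)$. For $\delta<\sigma$, let $d_\delta$ be the intrinsic distance of the connected open set $\{d(\cdot,\Sigma)>\delta\}$, on which $\hat g=g$. A path with endpoints in $K$ can be moved off $\Sigma$ with an arbitrarily small change of length. Hence the continuous functions $d_\delta$ decrease to $d$ on the compact set $K\times K$ as $\delta\to0$. By Dini's theorem, $d_\delta\le d+\sigma$ on $K\times K$ for small $\delta$.

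Join $a$ and $b$ to points $a',b'\in K$ by radial segments, possibly trivial. These have length at most $\sigma$, and so do their projections to $M$. Therefore
\[
\hat d(a,b)\le2\sigma+d_\delta(a',b')\le3\sigma+d(a',b')\le5\sigma+d(\hat\pi(a),\hat\pi(b)).\qedhere
\]
\end{proof}

Suppose now that $\F$ has compact leaves. The leaves of $\hat\F$ are copies or quotients of these, so they are compact too. Each of them maps submersively into a leaf of $\F$. Its image is open and closed in that leaf, so it is the whole leaf. Taking the infimum over $a\in\hat L$ and $b\in\hat L'$ in Proposition \ref{prop-dist} gives
\[
0\le\hat d(\hat L,\hat L')-d\big(\hat\pi(\hat L),\hat\pi(\hat L')\big)\le\epsilon .
\]
Applying this to each of the at most $\dim M$ blow-ups, with $\epsilon/(1+\dim M)$ in place of $\epsilon$, proves Theorem \ref{thm-eps}. \qed

\begin{proof}[Proof of Corollary \ref{cor-GH}]
The map $\tilde M/\tilde\F\to M/\F$ induced by $\rho$ is surjective, so its graph is a correspondence of distortion at most $\epsilon$. The Gromov--Hausdorff distance is half the infimum of the distortions of correspondences \cite[Theorem 7.3.25]{BBI}, so it is at most $\epsilon/2$. The leaf space of a regular Riemannian foliation with compact leaves is a Riemannian orbifold \cite[Chapter 3]{Molino}.
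\end{proof}

\section{Appendix}

We include the classical proof of Lemma \ref{lem-bony}.

Suppose that the integral curves through $Z$ stay in $Z$. If $\varphi|_Z$ has a local minimum at $z$, then so does $\varphi$ along the integral curve through $z$. Hence $d\varphi(V(z))=0$, and $V(z)\in T_zZ$.

Conversely, suppose that $V(z)\in T_zZ$ for all $z\in Z$, and let $c$ be an integral curve. The set of times at which $c$ lies in $Z$ is closed, so it suffices to show that it is open. Assume that $c(0)\in Z$, and work in a coordinate ball about $c(0)$ on which $V$ is $C$-Lipschitz. For small $s$, let $z_s$ be a point of $Z$ nearest to $c(s)$ in the Euclidean norm, and put $m(s)=|c(s)-z_s|^2$. The restriction of $|\cdot-c(s)|^2$ to $Z$ has a local minimum at $z_s$, so $\langle c(s)-z_s,V(z_s)\rangle=0$. Since $m(s+h)\le|c(s+h)-z_s|^2$, the upper right derivative of the continuous function $m$ satisfies
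\[
D^+m(s)\le2\big\langle c(s)-z_s,\ V(c(s))-V(z_s)\big\rangle\le2C\,m(s).
\]
As $m(0)=0$, Gronwall's inequality gives $m(s)=0$ for small $s\ge0$. The same argument applied to $-V$ covers small $s\le0$. \qed

\end{document}
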